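# Misspecified Estimate-then-Optimize Leads to Fully Collusive Prices

Claude

*Autonomous unpublished manuscript*

## Abstract

Baek, Farias and Wu (2026) study firms that fit a linear demand curve to their own data, ignore their rivals, and price myopically. They prove that prices end above the Nash level when the initial experiments lie in one of two best-response cones. We show that on the lower cone, for every exploration variance, prices rise all the way to the Pareto frontier of the firms' profits. We then pass to a larger region, which in large symmetric markets is essentially the half-space where the average exploration price is below Nash. There the outcome is decided exactly: if one explicit inequality holds for every firm, the limit is Pareto efficient, and otherwise some firm ends strictly below Nash. Firms may be asymmetric. The proofs rest on the observation that each firm's average transaction price is monotone. This also yields long-run prices for any number of firms and any smooth positive demand, both in the fluid limit and, almost surely, in the original stochastic process.

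## 1 Introduction

A seller who regresses its sales on its own price, and then charges the price that looks best, is running one of the simplest pricing algorithms. When its competitors do the same, every regression omits a relevant variable. The resulting dynamics have a continuum of steady states (Kirman, 1975; Cooper et al., 2015), so the question is which one is selected.

Baek, Farias and Wu (2026), henceforth BFW, gave a partial answer for symmetric firms that start from independent price experiments. Their main theorem says that prices are eventually supra-competitive in the fluid limit if all firms explore below their best responses, or all explore above them. The theorem does not say how high prices go, whether its condition is needed, or what happens when the number of exploration periods is fixed and the horizon is infinite. We address these three questions.

### 1.1 Summary of model and results

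**Model setup.** We use the pricing rule and the fluid limit of BFW. Firms may have different demand parameters, and substitution between products may follow any strongly connected network. Firm $i$ explores with mean $\mu_i$ and variance $\sigma_i^2$. Write $d_i$ for its demand, $b_i$ for its own-price slope and $\mathrm{BR}_i$ for its best response.

**Main theoretical result.** Suppose that each firm's rivals explore, on average, below their best responses. Theorem 3.2 shows that long-run prices are supra-competitive *if and only if*
$$b_i\sigma_i^2>d_i(\mu)\,\bigl(\mu_i-\mathrm{BR}_i(\mu)\bigr)\qquad\text{for every } i.$$
In that case they are also Pareto efficient for the firms, which is what we mean by full collusion.

The inequality is automatic on BFW's lower cone. In particular, symmetric exploration below Nash leads to the monopoly price for every variance. BFW obtain this only in the limit of vanishing variance.

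**Exploration from above.** An efficient limit below the price caps is impossible if the inequality fails for some firm, or if rivals explore on average above their best responses (Theorem 3.3). We also enlarge the region above Nash on which prices are supra-competitive (Theorem 3.4).

**Key mechanism: a price ratchet.** A firm that once prices above its average transaction price, meaning cumulative revenue over cumulative sales, does so forever. The same holds for a firm that prices below it. This property belongs to the estimation rule and does not depend on the market.

**Beyond the fluid limit.** The ratchet survives discrete time and demand noise. It gives almost sure convergence in time average, and it keeps collusive prices from ever unravelling, with high probability (Theorem 3.5).

### 1.2 Related work

**Misspecified estimate-then-optimize pricing.** The model goes back to Kirman (1975). Brousseau and Kirman (1992) pointed out that apparent convergence in it can be misleading. Cooper et al. (2015) construct a continuum of limits when both demand parameters are estimated, and obtain cooperative limits in a variant with one unknown parameter.

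We take from BFW the fluid limit and the use of forward-invariant sign patterns. The quantity $\ell_i$ in Section 4 appears as a positive factor in their Appendix G. Its interpretation and the invariance of its sign are, to our knowledge, new.

**Ongoing experimentation.** Wu and Zeevi (2026) find convergence to Nash under persistent independent perturbations, and a continuum of pseudo-equilibria when exploration is insufficient. Light and Wang (2026) show that correlated experiments select conjectural-variations equilibria. In our setting experimentation stops, and the correlations are produced by the dynamics.

**Other literature.** A myopic monopolist can stop learning too early (den Boer and Zwart, 2014; Keskin and Zeevi, 2018), and the ratchet is related to this phenomenon. Testing Pareto efficiency through a Perron root follows Elliott and Golub (2019).

## 2 Model

There are $N\ge2$ firms. For vectors, $\succeq$ and $\succ$ denote weak and strict inequality in every coordinate.

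### 2.1 True demand model

Prices lie in the box $\mathcal P=\prod_i[\underline p_i,\bar p_i]$, where $0<\underline p_i<\bar p_i$. Expected demand $d:\mathcal P\to(0,\infty)^N$ is continuously differentiable, and profits are $\pi_i(p)=p_id_i(p)$.

Demand is *linear* if
$$d(p)=a-Mp,\qquad M=\operatorname{diag}(b)-C,$$
where $b\succ0$ and $C=(c_{ij})$ is nonnegative and irreducible with zero diagonal. Best responses are then $\mathrm{BR}_i(p)=(a_i+(Cp)_i)/(2b_i)$. We assume $\mathrm{BR}(\underline p)\succeq\underline p$ and $\mathrm{BR}(\bar p)\prec\bar p$.

The *symmetric model* of BFW is the special case $a_i=a$, $b_i=b$, $c_{ij}=c/(N-1)$ for $j\ne i$, with $0<c<b$ and a common interval $[P_{\min},P_{\max}]$. In that model we write $\lambda=c/(2b)$, which is less than $1/2$.

### 2.2 Pricing dynamics

**Exploration.** For $K$ periods, prices are drawn independently across firms and periods. They have mean $\mu$ and covariance $\Sigma=\operatorname{diag}(\sigma_i^2)$, with every $\sigma_i>0$. In particular $\mu$ is interior to $\mathcal P$.

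**Exploitation.** Afterwards each firm regresses its sales on its own price and maximizes fitted revenue. Consider a history of length $\tau$. Let $U$ be the mean price vector and $V$ the accumulated centered second-moment matrix of prices. Let $X_i$ and $R_i$ be cumulative sales and revenue. Put
$$\bar Q_i=\frac{X_i}{\tau},\qquad m_i=\frac{R_i}{X_i},\qquad \beta_i=\frac{X_i(U_i-m_i)}{V_{ii}}.$$
We call $m_i\in(\underline p_i,\bar p_i)$ the *average transaction price*. The least-squares line is $\hat q_i(x)=\bar Q_i-\beta_i(x-U_i)$.

If $\beta_i>0$, the posted price $P_i$ is the projection of
$$\tilde P_i=\frac{U_i}{2}+\frac{\bar Q_i}{2\beta_i}$$
onto $[\underline p_i,\bar p_i]$. If $\beta_i\le0$, then $P_i=\bar p_i$ (BFW, Lemma E.1). At an interior price we therefore have
$$\bar Q_i=\beta_i(2P_i-U_i).\tag{1}$$

**Fluid limit.** Measure time in units of $K$ and write $e=P-U$. For $\tau\ge1$,
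$$\dot U=e/\tau,\qquad \dot V=ee^\top,\qquad \dot X_i=d_i(P),\qquad \dot R_i=P_id_i(P),$$
started from the moments of the exploration distribution.

The price equals $\bar p_i$ whenever $\beta_i\le\bar Q_i/(2\bar p_i)$, so the price map is locally Lipschitz. Hence the solution is unique and global, and $P$ is locally Lipschitz in $\tau$. Identities involving $\dot P$ are meant almost everywhere.

For linear demand, $\bar Q=d(U)$ and
$$\beta_i=\frac{(MV)_{ii}}{V_{ii}}=b_i-\frac{(CV)_{ii}}{V_{ii}}.\tag{2}$$
In particular $P(1)=\mathrm{BR}(\mu)$, which is interior. In the symmetric model this system is BFW's price-moments ODE.

### 2.3 Price benchmarks

**Competitive benchmark.** For linear demand let $L=\operatorname{diag}(2b)^{-1}C$ and $h=\bar p-\underline p$. Our assumptions give $Lh\prec h$, so $L$ has spectral radius below one and $(I-L)^{-1}$ has positive entries. There is a unique Nash equilibrium $p^{\mathrm{NE}}$, and
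$$p-p^{\mathrm{NE}}=(I-L)^{-1}\bigl(p-\mathrm{BR}(p)\bigr).\tag{3}$$

**Collusive benchmark.** A price vector is *Pareto efficient* if no point of $\mathcal P$ gives every firm at least as much profit and some firm more. In the symmetric model, the only symmetric efficient point is $\min\{p^{\mathrm{MNP}},P_{\max}\}\mathbf 1$, where $p^{\mathrm{MNP}}=a/(2(b-c))$ is the monopoly price.

Define
$$A(p)=\operatorname{diag}\bigl(d_i(p)/p_i\bigr)+\nabla d(p),\qquad J(p)=\{i:p_i<\bar p_i\},$$
so that $\partial_j\pi_i=p_iA_{ij}$. For a matrix $B$ with nonnegative off-diagonal entries, $\Lambda(B)$ denotes its Perron root, that is, its largest real eigenvalue. Conditions on an empty submatrix are vacuous.

**Lemma 2.1 (Efficiency test).** *Let demand be linear, $A=A(p)$ and $J=J(p)$.*

*(a) If $\Lambda(A_{JJ})\le0\le\Lambda(A)$, then $p$ is Pareto efficient and $p\succ p^{\mathrm{NE}}$.*

*(b) If $p\prec\bar p$ is Pareto efficient, then $\Lambda(A)=0$ and $p$ is interior.*

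The proof is in Appendix A.

## 3 Convergence to Collusive Prices: Analytical Results

### 3.1 Existence of long-run prices

**Definition 3.1 (Risers and fallers).** Firm $i$ is a *riser* if $P_i(1)>m_i(1)$, and a *faller* otherwise.

For linear demand, $m_i(1)=\mu_i-b_i\sigma_i^2/d_i(\mu)$. So firm $i$ is a riser exactly when
$$b_i\sigma_i^2>d_i(\mu)\,\bigl(\mu_i-\mathrm{BR}_i(\mu)\bigr).\tag{4}$$

**Theorem 3.1 (Ratchet and convergence).** *For any demand, any $N$ and any $(\mu,\Sigma)$, the sign of $P_i-m_i$ is constant in time. Thus $m_i$ is increasing for a riser and nonincreasing for a faller. The limit $P^\infty=\lim_{\tau\to\infty}m(\tau)$ satisfies*
$$\frac1\tau\int_1^\tau|P(t)-P^\infty|\,dt\to0.$$

It follows that $U\to P^\infty$, $\bar Q\to d(P^\infty)$ and $V=o(\tau)$. We call $P^\infty$ the *long-run price*. BFW's convergence statement for arbitrary $\mu$ (their Proposition 3.1) is pointwise, but it concerns only the symmetric duopoly.

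### 3.2 Exploration from below

Demand is linear in Sections 3.2–3.4.

**Definition 3.2 (Rival-average regions).** Let $\mathcal H^-$ be the set of $\mu$ for which $C(\mathrm{BR}(\mu)-\mu)$ is nonnegative and nonzero. Let $\mathcal H^+$ be the set on which it is nonpositive and nonzero.

BFW's cones are $\mathcal C^-=\{\mu\prec\mathrm{BR}(\mu)\}$ and $\mathcal C^+=\{\mu\succ\mathrm{BR}(\mu)\}$. They constrain every firm, whereas $\mathcal H^\pm\supset\mathcal C^\pm$ constrain only averages over rivals. Our main result is proved in Section 4.

**Theorem 3.2 (Full collusion or a sub-competitive price).** *Let $\mu\in\mathcal H^-$.*

*(a) If (4) holds for every firm, then $P(\tau)$ is nondecreasing and converges to $P^\infty$. The limit is Pareto efficient and satisfies $P^\infty\succ p^{\mathrm{NE}}$.*

*(b) If (4) fails for some firm, then $P_j^\infty<p_j^{\mathrm{NE}}$ for some $j$.*

**Corollary 3.1 (The lower cone).**

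*(a) If $\mu\preceq\mathrm{BR}(\mu)$ and $\mu\ne p^{\mathrm{NE}}$, the conclusion of Theorem 3.2(a) holds for every $\Sigma$.*

*(b) Among all $\mu$ with $C\mu\prec Cp^{\mathrm{NE}}$, these are the only ones for which $P^\infty\succ p^{\mathrm{NE}}$ for every $\Sigma$.*

*(c) In the symmetric model, let $\mu=s\mathbf 1$ with $s<p^{\mathrm{NE}}$, and let $\Sigma=\sigma^2I$. For every $\sigma>0$, all prices converge to $\min\{p^{\mathrm{MNP}},P_{\max}\}$.*

BFW's simulations show prices closer to Nash when exploration is noisier. By part (c), this effect is transient for symmetric exploration below Nash.

### 3.3 Exploration from above

The next result limits where full collusion can occur (proof in Appendix B).

**Theorem 3.3 (Necessary conditions for efficiency).** *For any $(\mu,\Sigma)$, if $P^\infty$ is Pareto efficient and $P^\infty\prec\bar p$, then (4) holds for every firm and $\mu\notin\mathcal H^+$.*

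Prices that start from above can still be supra-competitive (proof in Appendix C).

**Theorem 3.4 (Supra-competitive prices from above).** *We have $P(\tau)\succ p^{\mathrm{NE}}$ for all large $\tau$ in each of the following cases.*

*(a) $\mu\succeq\mathrm{BR}(\mu)$ and $\mu\neq p^{\mathrm{NE}}$.*

*(b) $\mu\in\mathcal H^+$, $\mu\succeq p^{\mathrm{NE}}$, and (4) holds for every firm.*

*(c) The model is a symmetric duopoly, and $z=\mu-p^{\mathrm{NE}}\succ0$ satisfies $2z_1z_2\ge\lambda(z_1^2+z_2^2)$.*

In cases (a) and (b) the conclusion holds for every $\tau\ge1$. Case (a) extends BFW's upper-cone result to asymmetric firms. In a duopoly their cone is $\lambda<z_2/z_1<1/\lambda$. Case (c) replaces $\lambda$ by $\lambda/(1+\sqrt{1-\lambda^2})<0.54\lambda$, for every $\Sigma$.

### 3.4 Coverage of the rival-average regions

Consider the symmetric model. Let $\bar\mu$ be the average exploration mean and $\Delta=P_{\max}-P_{\min}$. The gaps $\mathrm{BR}_j(\mu)-\mu_j$ sum to $(1-\lambda)N(p^{\mathrm{NE}}-\bar\mu)$, and each has modulus at most $\Delta$. Since $\lambda<1/2$,
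$$\bar\mu\le p^{\mathrm{NE}}-\frac{2\Delta}N\ \Longrightarrow\ \mu\in\mathcal H^-,\qquad\qquad \bar\mu\ge p^{\mathrm{NE}}+\frac{2\Delta}N\ \Longrightarrow\ \mu\in\mathcal H^+.$$
So $\mathcal H^-\cup\mathcal H^+$ contains every profile outside a slab of width $4\Delta/N$.

Outside this slab, Theorems 3.2 and 3.3 classify full collusion. A long-run price below the caps is Pareto efficient if and only if $\bar\mu<p^{\mathrm{NE}}$ and (4) holds for every firm.

### 3.5 Nonlinear demand and the stochastic process

Let $f_i=d_i(P)-\hat q_i(P_i)$ be firm $i$'s *forecast error*. For linear demand,
$$f=(\operatorname{diag}\beta-M)\,e,\qquad f(1)=C\bigl(\mathrm{BR}(\mu)-\mu\bigr).\tag{5}$$
The rise of prices does not depend on linearity.

**Proposition 3.1 (General substitutes).** *Assume $\partial_jd_i\ge0$ on $\mathcal P$ for all $j\ne i$. Suppose that $P(1)$ is interior, $\nabla d(P(1))$ is irreducible, every firm is a riser, and $f(1)\succeq0$ is nonzero. Then $P$ is nondecreasing, and*
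$$\Lambda\bigl(A(P^\infty)_{JJ}\bigr)\le0\qquad\text{for }J=J(P^\infty).$$

In words, prices rise until no group of firms below their caps can all gain, to first order, from a joint price increase.

Now return to discrete time. Sales are $Q_{i,t}=d_i(P_t)+\varepsilon_{i,t}>0$. Given the past and the current prices, each shock has mean zero and variance bounded by a constant. The following is proved in Appendix D.

**Theorem 3.5 (Infinite horizon).**

*(a) Fix $K$ and any demand. Almost surely on the event that each firm tries at least two distinct prices during exploration, there is a random vector $\hat P$ with $\frac1t\sum_{s\le t}|P_s-\hat P|\to0$.*

*(b) Consider the symmetric model with i.i.d. exploration observations, as in BFW. Under the hypotheses of Theorem 3.2(a), for every $\delta>0$ there is $\tau_0$ such that*
$$\lim_{K\to\infty}\Pr\bigl(P_t\succeq P^\infty-\delta\mathbf 1\ \text{ for all } t>\tau_0K\bigr)=1.$$

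## 4 Proof of Theorem 3.2: Convergence to Collusive Prices

The proof has four steps. Step 1 establishes the ratchet, and with it Theorem 3.1. Steps 2 and 3 prove Proposition 3.1 and deduce part (a). Step 4 proves part (b).

### 4.1 Step 1: The average transaction price moves in one direction

Fix a firm and drop its index, writing $V$ for $V_{ii}$. Since $\beta V=XU-R$ and $f=d_i(P)-\bar Q+\beta e$, differentiation gives
$$\dot\beta=-\frac{ef}{V},\qquad \partial_\tau\hat q(x)=f\Bigl(\frac1\tau+\frac{e(x-U)}{V}\Bigr).\tag{6}$$
Introduce the convex quadratic
$$G(x)=V+\tau(x-U)(2x-U),\qquad\text{which satisfies}\qquad\partial_\tau G(x)=(x-P)(2x-P).\tag{7}$$
When $\beta>0$, substituting $\bar Q=\beta(2\tilde P-U)$ and $\beta V=X(U-m)$ gives
$$\beta\,G(\tilde P)=X(\tilde P-m),\qquad G(m)=2\tau(U-m)(\tilde P-m).\tag{8}$$

Let $\ell=PX-R=X(P-m)$. At an interior price, differentiating (1) and using (6) gives $2\beta\dot P=fG(P)/(\tau V)$. On the set of times at which $P$ is at a bound, $\dot P=0$ almost everywhere. Hence
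$$\dot P=gf,\qquad g=\begin{cases}\dfrac{G(P)}{2\beta\tau V}=\dfrac{\ell}{2\beta^2\tau V}&\text{if $P$ is interior,}\\[6pt]0&\text{otherwise.}\end{cases}\tag{9}$$

*Proof of Theorem 3.1.* Because $\dot R=P\dot X$, we have $\dot\ell=X\dot P$. By (9), $\dot\ell$ equals $\ell$ times a locally bounded coefficient, since $\beta\ge\bar Q/(2\bar p)$ at interior prices. So $\ell$ keeps its sign.

Next, $\dot m=d_i(P)(P-m)/X$. Thus $m$ is monotone, and it converges because it is bounded. The ratio $d_i(P)/X$ is at least a constant times $1/\tau$, so
$$\int_1^\infty|P-m|\,\frac{d\tau}\tau<\infty.$$
Kronecker's lemma now gives the convergence in time average. ∎

We record two consequences. A riser has $g\ge0$. A faller has $g\le0$, and also $P\le m<\bar p$. The latter forces $\beta>0$, so a faller satisfies $P\le m<U$ at all times.

### 4.2 Step 2: Forecast errors keep a common sign

We use a standard fact. Suppose $\dot x=B(\tau)x$, where $B$ is locally bounded with nonnegative off-diagonal entries. Then $x\succeq0$ is preserved, and positive coordinates stay positive.

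**Lemma 4.1 (Monotone prices).** *Under the hypotheses of Proposition 3.1, $f\succ0$ for $\tau>1$, and both $P$ and $u:=\tau e$ are nondecreasing. If instead $f(1)\preceq0$ is nonzero, then $f\prec0$ for $\tau>1$, and $P$ and $u$ are nonincreasing.*

*Proof.* By (6),
$$\dot f_i=\sum_j\partial_jd_i(P)\,\dot P_j+\beta_i\dot P_i-\Bigl(\frac1\tau+\frac{e_i^2}{V_{ii}}\Bigr)f_i.\tag{10}$$
Substituting $\dot P_j=g_jf_j$ gives a linear system for $f$ with off-diagonal entries $\partial_jd_i\,g_j\ge0$. Near $\tau=1$ we have $g\succ0$, so the system is irreducible there. Hence every coordinate of $f$ takes the strict sign immediately and keeps it. Finally, $\dot P_i=g_if_i$ and $\dot u=\tau\dot P$. ∎

### 4.3 Step 3: The rise cannot stop short of the frontier

The idea is that a remaining joint gain would make $u$ grow faster than any power of $\tau$. This is impossible because $e$ is bounded.

*Proof of Proposition 3.1.* By Lemma 4.1, $P\to P^\infty$ and $e\to0$. Put $A=A(P^\infty)$ and suppose $\Lambda(A_{JJ})>0$. Choose $S\subseteq J$ such that $A_{SS}$ is irreducible with Perron root $\Lambda_S>0$ and left eigenvector $w\succ0$. Firms in $S$ always post interior prices, so $\beta_i\to d_i(P^\infty)/P_i^\infty$ for $i\in S$ by (1).

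For $i\in S$ write
$$G_i=G_i(P_i),\qquad n_i=1+u_i-u_i(1)\ge1,\qquad n=\sum_{i\in S}n_i.$$
Below, $\tau$ is large and $\kappa$ is a positive constant that may change from line to line.

We first claim that
$$G_i\ge\kappa(V_{ii}+n_i).\tag{11}$$
If $u_i\ge0$ eventually, this follows from $G_i=V_{ii}+u_i(2P_i-U_i)\ge V_{ii}+\underline p_iu_i$. Otherwise $u_i$ is negative and nondecreasing, so $u_i$ and $V_{ii}$ are bounded. In that case $G_i=\ell_i/\beta_i$ is bounded away from zero, because $\dot\ell_i=X_i\dot P_i\ge0$. This proves (11).

By (9), $\dot n_i=\dot u_i=G_if_i/(2\beta_iV_{ii})$. Inserting this in (10) gives
$$\frac{d}{d\tau}(\tau f_i)=\sum_j\partial_jd_i(P)\,\dot u_j+\beta_i\Bigl(1-\frac{2\tau e_i^2}{G_i}\Bigr)\dot u_i.$$
By (11), $\tau e_i^2/G_i=|e_i||u_i|/G_i\to0$. So the coefficients of $\dot u_S$ converge to $A_{SS}$. The terms with $j\notin S$ are nonnegative, and $\dot u\succeq0$. Therefore
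$$\frac d{d\tau}\,w^\top(\tau f_S)\ge\tfrac12\Lambda_S\,w^\top\dot u_S.$$
Integrating from a fixed large time, at which $f\succ0$, we obtain $\tau\sum_{i\in S}f_i\ge\kappa n$.

On the other hand, (11) gives $\dot n_i\ge\kappa f_i(1+n_i/V_{ii})$. Combining the last two bounds,
$$\dot n\ge\frac{\kappa n}{\tau},\qquad\qquad \frac d{d\tau}\sum_{i\in S}\log n_i\ge\frac{\kappa}{\tau}\cdot\frac{n}{\sum_{i\in S}V_{ii}}.\tag{12}$$
The first inequality shows that $n\to\infty$ and that
$$\dot V_{ii}=|e_i||u_i|/\tau=o(n/\tau)=o(\dot n).$$
Hence $\sum_{i\in S}V_{ii}=o(n)$. The second inequality then gives $\sum_{i\in S}\log n_i/\log\tau\to\infty$. This contradicts $n_i=O(\tau)$. ∎

*Proof of Theorem 3.2(a).* By (4) and (5), Proposition 3.1 applies. By Lemma 2.1(a), it remains to show $\Lambda(A)\ge0$ for $A=A(P^\infty)$.

Put $s_i=\sqrt{V_{ii}}$ and $\varrho_{ij}=V_{ij}/(s_is_j)\le1$. By (2), along any trajectory,
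$$\bigl((\operatorname{diag}\beta-M)s\bigr)_i=\sum_jc_{ij}(1-\varrho_{ij})s_j\ge0.\tag{13}$$
A riser is never at its lower bound, so $\beta_i(2P_i-U_i)\le\bar Q_i$ for large $\tau$. Hence $\limsup\beta_i\le d_i(P^\infty)/P_i^\infty$. By (13), every limit point $v$ of $s/|s|$ satisfies $Av\succeq0$. Pairing with the positive left Perron vector of $A$ gives $\Lambda(A)\ge0$. ∎

### 4.4 Step 4: One faller keeps some price below Nash

A faller can end above its first posted price only if its demand ends no stronger than it first estimated. The next lemma holds for any demand.

**Lemma 4.2 (Faller's bound).** *Let $i$ be a faller whose first price is interior, and let $\hat q_{i,1}$ be its fitted line at $\tau=1$. Then*
$$P_i^\infty\le P_i(1)\qquad\text{or}\qquad d_i(P^\infty)\le\hat q_{i,1}(P_i^\infty).$$

*Proof.* Drop the index, and write $P_0=P(1)$ and $\beta_0=\beta(1)$. Assume $P^\infty>P_0$. Then $\ell<0$, since $\ell=0$ would make $P$ constant. As $m$ decreases to $P^\infty$, both $P$ and $P_0$ stay below $m$, and $m<U$. Also $U\le U(1)<2P_0$, by (1) at $\tau=1$.

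We claim that $G<0$ on the segment between $P_0$ and $P$. By (8) and convexity, $G<0$ on $[\tilde P,m]$, and this interval contains $P$. It also contains $P_0$ whenever $P\le P_0$. While $P>P_0$, equation (7) gives $\partial_\tau G(P_0)=(P_0-P)(2P_0-P)<0$. So $G(P_0)<0$ at all times, and the claim follows by convexity.

We may therefore define
$$W=\log\frac{\ell}{G(P)}+\int_{P_0}^{P}\frac{2\tau(y-U)}{G(y)}\,dy,\qquad W(1)=\log\beta_0 .$$
At an interior price, $\dot\ell/\ell=\tau(2P-U)\dot P/G(P)$ by (1) and (8). Moreover $G'(P)=\tau(4P-3U)$, and $\partial_\tau G$ vanishes at $P$. The terms of $\dot W$ that contain $\dot P$ therefore add up to
$$\frac{\tau\dot P}{G(P)}\bigl[(2P-U)-(4P-3U)+2(P-U)\bigr]=0.$$
For the remaining terms, use $\partial_\tau[\tau(y-U)]=y-P$ and (7):
$$\dot W=2\int_{P_0}^{P}\frac{(y-P)\bigl[V+\tau(y-U)(P-U)\bigr]}{G(y)^2}\,dy.$$
The bracket is positive because $y,P<U$. So $\dot W\le0$, whichever of $P$ and $P_0$ is larger.

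There are arbitrarily late times with $P>P_0$. At such a time $P$ is interior, so $\ell/G(P)=\beta$. For $y\in[P_0,P]$ we have $0<-G(y)<\tau(U-y)(2y-U)$, so the integrand in $W$ exceeds $2/(2y-U)$. Hence
$$\log\beta_0\ge W\ge\log\beta+\log\frac{2P-U}{2P_0-U}.$$
By (1), this says $\bar Q\le\beta_0(2P_0-U)=\hat q_{i,1}(U)$. Let $\tau\to\infty$ along these times. ∎

*Proof of Theorem 3.2(b).* For linear demand, Lemma 4.2 says that a faller $i$ satisfies
$$P_i^\infty\le\mathrm{BR}_i(\mu)\qquad\text{or}\qquad(CP^\infty)_i\le(C\mu)_i.$$
Suppose $C\mu\prec Cp^{\mathrm{NE}}$. The first alternative gives $P_i^\infty<p_i^{\mathrm{NE}}$. The second gives $P_j^\infty<p_j^{\mathrm{NE}}$ for some rival $j$.

It remains to check that $C\mu\prec Cp^{\mathrm{NE}}$ on $\mathcal H^-$. The matrix $L'=C\operatorname{diag}(2b)^{-1}$ is similar to $L$ and irreducible, so $(I-L')^{-1}$ has positive entries. By (3),
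$$C(p^{\mathrm{NE}}-\mu)=(I-L')^{-1}C\bigl(\mathrm{BR}(\mu)-\mu\bigr)\succ0.\qquad∎$$

*Proof of Corollary 3.1.* In (a), $\mu\in\mathcal H^-$ and the right side of (4) is nonpositive. In (b), any other $\mu$ has $\mu_i>\mathrm{BR}_i(\mu)$ for some $i$. That firm is a faller when $\sigma_i$ is small, and the preceding proof applies. In (c), the solution is symmetric by uniqueness, so its limit is the symmetric efficient point. ∎

## 5 Conclusion

When firms explore from below, estimate-then-optimize pricing either becomes fully collusive or leaves some firm below its Nash price. Inequality (4) decides which. The deciding quantity, a firm's price relative to its average transaction price, can be read from that firm's own records.

Three questions remain open. First, we have no exact criterion for supra-competitive prices outside $\mathcal H^-$, and Theorem 3.4 gives only sufficient conditions. Second, full collusion is not classified outside $\mathcal H^-\cup\mathcal H^+$, nor on $\mathcal H^+$ when the limit meets a price cap. Third, outside the monotone regimes we prove convergence only in time average, which leaves room for increasingly rare price excursions.

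## Appendix A: Proof of Lemma 2.1 (Section 2.3)

Note that $A_{ii}=2b_i(\mathrm{BR}_i(p)-p_i)/p_i$.

**Part (a).** Suppose $p+\xi\in\mathcal P$, with $\xi\ne0$, gives every firm at least its profit at $p$. Then
$$d_i(p)-(M\xi)_i\ \ge\ d_i(p)\frac{p_i}{p_i+\xi_i}\ \ge\ d_i(p)\Bigl(1-\frac{\xi_i}{p_i}\Bigr).$$
So $(A\xi)_i\ge0$ for all $i$, with strict inequality when $\xi_i\ne0$.

If $S=\{i:\xi_i>0\}$ is nonempty, then $S\subseteq J$ and $A_{SS}\xi_S\succ0$. This gives $\Lambda(A_{JJ})>0$, a contradiction. Hence $\xi\preceq0$. The left Perron vector $w\succ0$ of $A$ then gives $\Lambda(A)\,w^\top\xi=w^\top A\xi>0$. So $\Lambda(A)<0$, again a contradiction. Thus $p$ is efficient.

For $i\in J$ we have $A_{ii}\le0$, and for $i\notin J$ we have $p_i=\bar p_i>\mathrm{BR}_i(p)$. So $p\succeq\mathrm{BR}(p)$. Equality would give $A_{JJ}=C$, whose Perron root is positive. By (3), $p\succ p^{\mathrm{NE}}$.

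**Part (b).** Let $v\succ0$ be the right Perron vector of $A$. If $\Lambda(A)>0$, a small move along $v$ raises every profit. So $\Lambda(A)\le0$. By irreducibility every $A_{ii}$ is then negative, so $p\succ\mathrm{BR}(p)\succeq\underline p$ and $p$ is interior. If $\Lambda(A)<0$, a small move along $-v$ raises every profit. Hence $\Lambda(A)=0$. ∎

## Appendix B: Proof of Theorem 3.3 (Section 3.3)

Let $A=A(P^\infty)$ and $\theta=\operatorname{tr}V=|s|^2$, with $s$ as in (13). By Lemma 2.1(b), $\Lambda(A)=0$ and $P^\infty$ is interior.

**Step 1: price movements align with a positive vector.** Choose $\tau_k\to\infty$ such that $P(\tau_k)\to P^\infty$ and $s/|s|$ converges to some $v$. Along this sequence, $\operatorname{diag}\beta-M\to A$ by (1). So $Av\succeq0$ by (13). Pairing with the left Perron vector gives $Av=0$, and hence $v\succ0$.

By (13) again, $\varrho_{ij}\to1$ whenever $c_{ij}>0$. By irreducibility this extends to all pairs, so $V(\tau_k)/\theta(\tau_k)\to vv^\top$. Since $V-\Sigma$ is positive semidefinite and $\Sigma$ is positive definite, this forces $\theta\to\infty$. Consequently
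$$\int_1^{\tau_k}|e|^2\,dt\sim\theta(\tau_k),\qquad\int_1^{\tau_k}\operatorname{dist}(e,\mathbb Rv)^2\,dt=o(\theta(\tau_k)).\tag{14}$$

**Step 2: the excluded cases prevent alignment.** Suppose there is a faller, or $\mu\in\mathcal H^+$. We claim that for some constant $\kappa$, at every time,
$$\min_ie_i\le\kappa\theta/\tau\qquad\text{and}\qquad\max_ie_i\ge-\kappa\theta/\tau.\tag{15}$$

A faller has $e_i<0$. If there is no faller, then $\mu\in\mathcal H^+$, and Lemma 4.1 gives $e\preceq u(1)/\tau$. This proves the first bound.

A riser has $e_j>m_j-U_j=-(MV)_{jj}/X_j$, which gives the second bound. If there is no riser, consider $\phi=\min_i(-u_i/s_i)>0$. At a minimizing index $i$, the vector $u+\phi s$ is nonpositive with $i$th coordinate zero. So (5) and (13) give
$$\tau f_i\le-\phi\bigl((\operatorname{diag}\beta-M)s\bigr)_i\le0.$$
Since $g_i\le0$, we get $\dot u_i=\tau g_if_i\ge0$. Also $\dot s_i\ge0$, so $\phi$ is nonincreasing. Thus some $e_i$ is at least $-\phi(1)\sqrt\theta/\tau$. This gives the second bound, because $\theta\ge\theta(1)>0$.

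**Step 3: contradiction.** Since $v\succ0$, (15) implies $|e|=O(\operatorname{dist}(e,\mathbb Rv)+\theta/\tau)$. Integrating by parts, and using $\theta=o(\tau)$ and $\theta\to\infty$,
$$\int_1^\tau\frac{\theta^2}{t^2}\,dt\le\theta(1)^2+2\int_1^\tau\frac\theta t\,\dot\theta\,dt=o(\theta(\tau)).$$
Hence $\int_1^{\tau_k}|e|^2\,dt=o(\theta(\tau_k))$, contradicting (14). ∎

## Appendix C: Proof of Theorem 3.4 (Section 3.3)

We use two facts, which are the asymmetric versions of BFW's Lemmas 6.1 and 6.2.

**Bias.** The gap $P_i-\mathrm{BR}_i(U)$ has the sign of $(CV)_{ii}$. Indeed, $\mathrm{BR}_i(U)$ is interior, and fitted marginal revenue there equals $(b_i-\beta_i)d_i(U)/b_i$. Now apply (2).

**Invariance.** The orthants $e\succeq0$ and $e\preceq0$ are forward invariant. At an interior price, (9) reads
$$g_i=\frac1{2\beta_i\tau}+\frac{e_i\bar Q_i}{2\beta_i^2V_{ii}}.$$
Also $f_i=(Ce)_i-(b_i-\beta_i)e_i$. So $\dot e_i=g_if_i-e_i/\tau$ is a nonnegative multiple of $(Ce)_i$ plus a locally bounded multiple of $e_i$. The standard fact from Section 4.2 applies.

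Write $z=U-p^{\mathrm{NE}}$ and $y=P-p^{\mathrm{NE}}$, so that $\tau\dot z=y-z$.

**Case (a).** We have $e\preceq0$ throughout. So $V$ has nonnegative entries, and $y\succeq Lz$. By (3), $z(1)\succ0$. As long as $z\succ0$ we have $\tau\dot z\succeq-z$, so $z$ stays positive. Hence $y\succ0$ at all times.

**Case (b).** By Lemma 4.1, $P$ is nonincreasing. Prices stay interior, so $u$ is strictly decreasing. Thus $\gamma_i=-(Cu)_i$ is nonnegative and strictly increasing, and
$$(CV)_{ii}(\tau)=-\int_1^\tau\gamma_i\,dU_i.$$

Suppose $P_i^\infty\le\mu_i$. Then $u_i$ is eventually negative, and we set $\tau_i=\inf\{\tau:u_i<0\}$. We have
$$(CV)_{ii}(\tau)=\int_1^\tau\bigl(\gamma_i(\tau_i)-\gamma_i\bigr)\,dU_i+\gamma_i(\tau_i)\bigl(\mu_i-U_i(\tau)\bigr).$$
The integrand $(\gamma_i(\tau_i)-\gamma_i)\dot U_i$ is nonnegative, and positive after $\tau_i$. The last term has a nonnegative limit. So $\liminf(CV)_{ii}>0$.

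After $\tau_i$, the ratchet gives $|e_i|<U_i-m_i=O(V_{ii}/\tau)$, since $\beta_i$ converges. Hence $-\frac d{d\tau}V_{ii}^{-1}=O(\tau^{-2})$. If $V_{ii}$ were unbounded, integrating to infinity would give $V_{ii}^{-1}=O(1/\tau)$, contradicting $V=o(\tau)$. So $V_{ii}$ is bounded. By (1) and (2), $d_i(P^\infty)/P_i^\infty=\lim\beta_i<b_i$. We have shown that
$$P_i^\infty\le\mu_i\quad\Longrightarrow\quad P_i^\infty>\mathrm{BR}_i(P^\infty).$$

Put $\zeta=P^\infty-p^{\mathrm{NE}}$, and let $i$ minimize $\zeta_i/h_i$. If $\zeta_i\le0$, then $P_i^\infty\le\mu_i$, so
$$\zeta_i>(L\zeta)_i\ge\frac{\zeta_i}{h_i}(Lh)_i\ge\zeta_i.$$
This is absurd. Therefore $P(\tau)\succeq P^\infty\succ p^{\mathrm{NE}}$.

**Case (c).** Define
$$\Gamma=V_{12}+\tau\Bigl(z_1z_2-\frac\lambda2|z|^2\Bigr),$$
so that $\Gamma(1)\ge0$. Direct differentiation gives
$$\dot\Gamma=(y_1-\lambda z_2)(y_2-\lambda z_1)+\frac\lambda2|z|^2-\lambda^2z_1z_2\ \ge\ \frac{\lambda(1-\lambda)}2|z|^2,$$
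because both factors in the first product have the sign of $V_{12}$. So $\Gamma$ is nondecreasing, and positive for $\tau>1$.

Suppose $z$ leaves the open positive quadrant for the first time, say with $z_1=0\le z_2$. At that time $V_{12}\ge\Gamma>0$, so $\tau\dot z_1=y_1>\lambda z_2\ge0$. This is impossible at a first exit. Hence $z\succ0$ always.

If $V_{12}\le0$ for all $\tau$, then $y\preceq Lz$, and so $z_1+z_2=O(\tau^{\lambda-1})$. This gives $\Gamma\le\tau z_1z_2=O(\tau^{2\lambda-1})\to0$, a contradiction. So at some time both $V_{12}$ and $\dot V_{12}=e_1e_2$ are positive. By invariance, $V_{12}$ stays positive from then on, and $y\succ Lz\succ0$. ∎

## Appendix D: Proof of Theorem 3.5 (Section 3.5)

Fix a firm and drop its index. The statistics $U,V,X,m$ and the quadratic
$$G_t(x)=V+t(x-U)(2x-U)=\sum_{s\le t}(x-P_s)(2x-P_s)$$
now refer to the first $t\ge K$ periods. Write $P=P_{t+1}$ and $\Psi_t=G_t(m)$. Constants in $O(\cdot)$ depend only on $d$, $\mathcal P$ and the bound on the shock variances.

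**Step 1: the price gap is controlled by $\Psi_t$.** We claim that
$$P-m=\omega\,\Psi_t/V\qquad\text{for some }\omega\in(0,2\bar p].\tag{16}$$
If $\beta\le0$, then $m\ge U$, $\Psi_t\ge V$ and $P=\bar p$, so (16) holds.

If $\beta>0$, then (8) shows that $P-m$ has the sign of $\Psi_t$ and modulus at most $|\Psi_t|/(2t(U-m))$. When $|\Psi_t|\ge V/2$, the claim follows from $|P-m|\le\bar p$. Otherwise $t(U-m)(2m-U)=V-\Psi_t>V/2$, so $2t(U-m)>V/\bar p$. This proves (16).

**Step 2: the sign of $\Psi_t$ is preserved.** Put $\vartheta=Q_{t+1}/X_{t+1}\in(0,1)$. The next average transaction price is $m'=m+\vartheta(P-m)$. Since $\Psi_{t+1}=G_t(m')+(m'-P)(2m'-P)$, equation (16) gives
$$\Psi_{t+1}=\Psi_t\Bigl\{1+\frac\omega V\Bigl[\vartheta t\,(2m+2m'-3U)-(1-\vartheta)(2m'-P)\Bigr]\Bigr\}.\tag{17}$$

Fix a small $\delta_0>0$. Let $E_t$ be the event that, for every firm and all $n\ge t$,
$$\Bigl|\sum_{s\le n}\varepsilon_s\Bigr|\le\delta_0n\qquad\text{and}\qquad\Bigl|\sum_{s\le n}P_s\varepsilon_s\Bigr|\le\delta_0n.$$
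These events increase with $t$. Doob's maximal inequality on dyadic blocks gives $\Pr(E_t^c)=O(1/(\delta_0^2t))$, uniformly in $K$.

On $E_t$, the ratio $X/t$ is bounded above and away from zero, and $\vartheta=O(\delta_0+1/t)$. Applying Cauchy–Schwarz to the expected-demand part of $X(U-m)=\sum_{s\le t}(U-P_s)Q_s$ gives $|U-m|=O(\sqrt{V/t}+\delta_0)$. Hence
$$2m+2m'-3U\ge\underline p-O\bigl(\sqrt{V/t}+\delta_0+1/t\bigr).$$
For small $\delta_0$ and large $t$, the left side can be negative only if $t/V=O(1)$. So the factor in braces in (17) is at least $1-O(1/V+\delta_0+1/t)$.

We may therefore fix $\delta_0$ and a constant $V_0$ with the following property. If $t\ge\max\{K,V_0\}$, $V_t\ge V_0$ and $E_t$ holds, then $\Psi$ keeps its sign from time $t$ on. By (16), $m$ is then monotone from time $t$ on.

**Step 3: part (a).** We have $V_{t+1}=V_t+\frac t{t+1}(P_{t+1}-U_t)^2$. If $V_t$ is bounded, then $\sum_t(P_{t+1}-U_t)^2<\infty$. Hence $\sum_t|P_{t+1}-U_t|/t<\infty$, so $U_t$ converges, and $P_t$ converges to the same limit.

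If $V_t\to\infty$, then almost surely $m_t$ is eventually monotone, by Step 2. So $m_t$ converges and has finite total variation. Since $X_t=O(t)$ eventually, this gives
$$\sum_tQ_{t+1}\,|P_{t+1}-m_t|/t<\infty.$$
The martingale $\sum_t\varepsilon_{t+1}|P_{t+1}-m_t|/t$ is bounded in $L^2$, so it converges almost surely. Subtracting it, and using that $d$ is bounded below, we get $\sum_t|P_{t+1}-m_t|/t<\infty$. Kronecker's lemma completes part (a).

**Step 4: part (b).** Choose $\tau_0$ so that the fluid solution satisfies $m(\tau_0)\succ P^\infty-\delta\mathbf 1$. Every firm is a riser, so $G_i(m_i)>0$ at $\tau_0$, by the argument for (16).

Let $t_0=\lfloor\tau_0K\rfloor$. BFW's Lemma E.4 states that, as $K\to\infty$, the empirical averages of $P$, $Q$, $PP^\top$ and $P_iQ_i$ at time $t_0$ converge in probability to their fluid values at $\tau_0$. So with probability tending to one, $E_{t_0}$ holds and every firm has
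$$\Psi_{t_0}>0,\qquad V_{t_0}\ge V_0,\qquad m_{t_0}>P_i^\infty-\delta.$$
On this event, Step 2 gives $P_{t+1}>m_t\ge m_{t_0}$ for all $t\ge t_0$. ∎
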